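\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Cg}{{\mathcal C}_\gamma}
\newcommand{\Fg}{{\mathcal F}_\gamma}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\def\proof{\paragraph{Proof.}}

\title{Hypocycloids in space and the iteration of evolutes and involutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The centers of the osculating spheres of a curve in $\R^m$ trace its evolute. Fuchs and Tabachnikov found closed curves in $\R^3$, with circular tangent indicatrices, that are homothetic to their second evolutes, and asked whether there are others. We show that such curves exist in every dimension and for every non-degenerate indicatrix, and that they play the part of the Fourier harmonics: up to a finite-dimensional term, every closed curve is the sum of a series of these hypocycloids. If the series is infinite, the number of cusps of the iterated evolutes tends to infinity.

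For a convex indicatrix in dimension three, we give a complete description. There is no finite-dimensional term, and for each $k\ge2$ the hypocycloids with $2k$ cusps form a two-dimensional space. Their ratio of homothety is at least $(2k^2-1)^2$, and this bound is sharp. The iterated involutes of a closed curve shrink to a point and converge in shape to a hypocycloid. Those of a curve invariant under a translation converge to a spatial cycloid, as in Johann Bernoulli's theorem on plane curves.
\end{abstract}

\section{Introduction}\label{intro}

Johann Bernoulli observed, and Euler proved \cite{Eu}, that suitably chosen successive involutes of a plane arc converge to a cycloid. The corresponding facts about closed curves were established by Arnold, Fuchs, Izmestiev, Tabachnikov and Tsukerman \cite{AFITT}. They consider plane curves with cusps, without inflections, and with total turning $2\pi$. The iterated involutes of such a curve of zero signed length converge in shape to a hypocycloid. The number of cusps of the iterated evolutes is unbounded unless the support function is a trigonometric polynomial. Only hypocycloids are similar to their evolutes. The common source of these statements is that the evolute map differentiates the support function, so Fourier series diagonalize it.

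Fuchs and Tabachnikov \cite{FT} began the study of the same questions in space. They showed that the second evolute map is a linear operator on the space $\Cg$ of closed curves in $\R^3$ with a given tangent indicatrix $\gamma\subset S^2$. When $\gamma$ is a circle, this operator has constant coefficients, and they described its eigenvectors, the spatial hypocycloids. They left open whether other curves are homothetic to their second evolutes, and proposed to treat higher dimensions. The later survey \cite{FIRST} records that a curve of constant curvature is congruent to its second evolute, and refers to \cite{FT} for homotheties. We know of no earlier results on the limit behavior of evolutes or involutes for a general indicatrix.

Here we answer the question of Fuchs and Tabachnikov and extend the planar theorems to space. The paper has two parts.

The first part deals with an arbitrary non-degenerate indicatrix in any dimension $m$. Theorem \ref{expansion} decomposes $\Cg$ into a finite-dimensional subspace and a sequence of planes $H_k$. Every non-zero curve in $H_k$ has exactly $2k$ cusps and is homothetic to its second evolute, with a ratio $\lambda_k$ of the order of $k^{2m-2}$. Theorem \ref{dichotomy} says that either the expansion of a curve is finite, or the number of cusps of its iterated evolutes tends to infinity.

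The second part deals with $\R^3$, where we also control the finite-dimensional subspace. Let $\ell$ and $\bar\ell$ be the lengths of $\gamma$ and of its dual curve; they are the total curvature and the total absolute torsion of the curves in question. We prove that all eigenvalues of the second evolute map are real and greater than 1, with at most $2\lfloor(\ell+\bar\ell)/2\pi\rfloor-2$ exceptions. This number cannot be lowered (Theorem \ref{exceptions}).

If $\gamma$ is convex, there are no exceptions. The closed curves homothetic to their second evolutes are then precisely the elements of the planes $H_2,H_3,\dots$, and a Sturm--Hurwitz theorem holds for the cusps (Theorem \ref{convex}). The ratios satisfy
$$
\lambda_k\ \ge\ 1+\frac{4k^2(k^2-1)}{(1-\delta^2)^2}\ \ge\ (2k^2-1)^2,\qquad \delta=\frac{\ell-\bar\ell}{2\pi},
$$
and the first inequality is an equality exactly for the curves found in \cite{FT} (Theorem \ref{ratio}). In particular, no ratio is less than 49. Theorem \ref{bernoulli} is the spatial version of Bernoulli's theorem; the error after $2j$ steps is $O(49^{-j})$, whatever the convex indicatrix.

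The closest earlier work is that of Craizer, Teixeira and Balestro \cite{CTB}, who obtained an expansion in cycloids, the convergence of involutes, and a Sturm--Hurwitz theorem in normed planes. There the second evolute map is a self-adjoint Sturm--Liouville operator. In $\R^3$ it has order four and is not self-adjoint in any evident sense. Our main tool is a splitting of its eigenvalue equation into the tensor product of two systems of second order (Proposition \ref{tensor}).

Several of our methods are borrowed. The doubling of eigenvalues comes from a skew-symmetric form, as it does for polygons in \cite{FT}. Lemma \ref{perturb} is standard perturbation theory, cf.\ \cite{Ka}. Theorem \ref{dichotomy} extends a theorem of P\'olya and Wiener \cite{PW}; see \cite{PS} for Sturm--Liouville operators. Counting zeros by iterating an operator goes back to Liouville, and it is used in \cite{AFITT}. Theorem \ref{exceptions} uses the argument behind the Hermite--Biehler theorem, and Theorem \ref{ratio} uses the quasi-momentum of Marchenko and Ostrovskii \cite{MO}.

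We do not know whether the finite-dimensional term can be removed for a natural class of indicatrices when $m\ge4$.

\section{Curves in any dimension}\label{anydim}

Throughout, $m\ge2$ and $n=m-1$. Curves and functions are $C^\infty$-smooth, and ``periodic'' means $2\pi$-periodic.

\subsection{Indicatrices and evolutes: definitions}\label{defs}

An {\it indicatrix} is a periodic curve $\gamma(t)$ in the unit sphere $S^{m-1}$ such that $\gamma,\gamma',\dots,\gamma^{(n)}$ are linearly independent for all $t$. Orthonormalizing these vectors, we obtain a frame $e_1=\gamma,e_2,\dots,e_m$ with
\begin{equation}\label{frenet}
e_i'=-a_{i-1}e_{i-1}+a_ie_{i+1},\qquad a_1,\dots,a_n>0,\quad a_0=a_m=0.
\end{equation}
The {\it dual} curve $\bar\gamma=e_m$ is also an indicatrix. Its frame is $e_m,-e_{m-1},\dots,(-1)^ne_1$, and its coefficients are $a_n,\dots,a_1$. The number
$$
L=\int_0^{2\pi}(a_1\cdots a_n)^{1/n}\,dt
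$$
does not depend on the parameter. We choose the parameter so that $a_1\cdots a_n=\alpha^n$, where $\alpha=L/2\pi$.

A {\it curve with indicatrix} $\gamma$ is a map $\Gamma\colon\R\to\R^m$ such that $\Gamma'=\rho\,a_1e_1$ for a periodic function $\rho$, the signed radius of curvature. Modulo translations, these curves form a vector space $\Fg$, which we identify with the space of all periodic functions $\rho$. The {\it period vector} $w(\Gamma)=\Gamma(t+2\pi)-\Gamma(t)$ defines a surjective linear map $\Fg\to\R^m$. Its kernel is the space $\Cg$ of closed curves.

Let $S(f)\in\{0,2,4,\dots,\infty\}$ be the number of sign changes of a function $f$ on the circle. We call $S(\rho)$ the {\it number of cusps} of $\Gamma$. A simple zero of $\rho$ is a {\it simple cusp}.

The normal hyperplanes of $\Gamma$ are given by the equations $x\cdot\gamma=\Gamma\cdot\gamma$. The {\it evolute} $Q=\E\Gamma$ is their edge of regression: $Q\cdot\gamma^{(j)}=(\Gamma\cdot\gamma)^{(j)}$ for $j=0,\dots,n$. At a regular point of $\Gamma$, this is the center of the osculating sphere. Equivalently, $Q$ is the unique curve such that
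\begin{equation}\label{evolute}
Q-\Gamma\perp e_1,\qquad Q'\parallel e_m.
\end{equation}
Write $Q=\Gamma+\sum c_ie_i$ and $Q'=\bar\rho\,a_ne_m$. Then (\ref{frenet}) and (\ref{evolute}) give
\begin{equation}\label{recursion}
c_1=0,\quad c_2=\rho,\quad c_{i+1}=\frac{c_i'+a_{i-1}c_{i-1}}{a_i}\ \ (2\le i\le n),\quad \bar\rho=\frac{c_m'}{a_n}+c_n.
\end{equation}
Thus $Q$ has indicatrix $\bar\gamma$ and the same period vector as $\Gamma$. The second evolute map induces a linear operator
$$
M\colon\Fg\to\Fg,\qquad w\circ M=w.
$$
A closed non-constant curve is {\it homothetic to its second evolute} if $M\Gamma=\lambda\Gamma$ for some $\lambda\ne0$. If $\lambda>1$, we call it a {\it hypocycloid}. Homotheties that do not respect the parameter are treated in Corollary \ref{similar}.

\begin{lemma}\label{normalform}
There is a positive periodic function $g$ such that
$$
\alpha^{2n}g^{-1}Mg=(-\partial^2)^n+V,
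$$
where $\partial=d/dt$ and $V$ is a real periodic differential operator of order at most $2n-2$.
\end{lemma}

\proof By (\ref{recursion}), the operator $\rho\mapsto\bar\rho$ has order $n$ and leading coefficient $\alpha^{-n}a_1/a_n$. The operator $M$ is $(-1)^n$ times its composition with the analogous operator for $\bar\gamma$. So $M$ has leading coefficient $(-1)^n\alpha^{-2n}$.

To an operator $p_0\partial^r+p_1\partial^{r-1}+\dots$ assign the number $\int_0^{2\pi}p_1/p_0\,dt$. This number is additive under composition. By Liouville's formula, it vanishes if the monodromy has determinant 1. The equation $\bar\rho=0$ is equivalent to a first order system for $c_2,\dots,c_m$ with a skew-symmetric matrix. Hence the number vanishes for both factors of $M$, and so for $M$. Therefore the equation $g'/g=-p_1/(2np_0)$, with the coefficients of $M$, has a positive periodic solution, and conjugation by it removes the term of order $2n-1$. \proofend

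\subsection{A skew-symmetric form}\label{skewsect}

For closed curves, put $\omega(\Gamma_1,\Gamma_2)=\oint\Gamma_1\cdot d\Gamma_2$. This form is skew-symmetric and invariant under translations of either curve. For $m=3$, the same integral is used in \cite{FT} to pair $\Cg$ with ${\mathcal C}_{\bar\gamma}$.

\begin{lemma}\label{skew}
For $\Gamma_1,\Gamma_2\in\Cg$, one has $\omega(M\Gamma_1,\Gamma_2)=\omega(\Gamma_1,M\Gamma_2)$. The kernel of $\omega$ on $\Cg$ is contained in the kernel of $M$.
\end{lemma}

\proof The vector $\E\Gamma_2-\Gamma_2$ is orthogonal to $e_1$, hence to the velocity of $\E^2\Gamma_1$. The vector $\E^2\Gamma_1-\E\Gamma_1$ is orthogonal to $e_m$, hence to the velocity of $\E\Gamma_2$. Therefore
$$
\omega(\E^2\Gamma_1,\Gamma_2)=\omega(\E^2\Gamma_1,\E\Gamma_2)=\omega(\E\Gamma_1,\E\Gamma_2).
$$
In the same way, the last expression equals $\omega(\Gamma_1,\E^2\Gamma_2)$.

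If $\Gamma$ is in the kernel of $\omega$, then $\oint(\Gamma\cdot\gamma)f\,dt=0$ whenever $\oint f\gamma\,dt=0$. So $\Gamma\cdot\gamma=x\cdot\gamma$ for a constant vector $x$, and the evolute of $\Gamma$ is the point $x$. \proofend

\subsection{Expansion in hypocycloids}\label{expsect}

Let $T=T_0+V$, where $T_0=(-\partial^2)^n$ and $V$ is any real periodic differential operator of order at most $2n-2$. Denote by $P_{<k}$ and $P_k$ the Riesz projections of $T$ corresponding to the discs
$$
|\zeta|<(k-1/2)^{2n}\qquad\mbox{and}\qquad|\zeta-k^{2n}|<k^{2n-1}/2.
$$

\begin{lemma}\label{perturb}
For all large $k$, these projections are defined and have ranks $2k-1$ and $2$. Every non-zero real function in the range of $P_k$ has exactly $2k$ zeros, all simple. For all large $K$ and every smooth periodic $f$,
$$
f=P_{<K}f+\sum_{k\ge K}P_kf,
$$
where the series converges with all derivatives.
\end{lemma}

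\proof We work in the Sobolev space of order $s\ge0$, with the norm $\|\cdot\|_s$ in which the harmonics are orthogonal. If $\zeta$ lies on the boundary of either disc, then $|j^{2n}-\zeta|\ge c(|j|+k)^{2n-1}$ for all $j\in\Z$, with an absolute constant $c>0$ when $k$ is large. Hence
$$
\|(T_0-\zeta)^{-1}\|_s=O(k^{1-2n}),\qquad \|V(T_0-\zeta)^{-1}\|_s=O(1/k).
$$
For large $k$, the two circles thus avoid the spectrum of $T_0+\tau V$ for $0\le\tau\le1$. So the ranks are the same as those of the projections $P^0_{<k},P^0_k$ of $T_0$. Integrating the difference of the resolvents, we also get $\|P_k-P_k^0\|_s=O(1/k)$.

Consider $U=I+\sum_{k\ge K}(P_k-P_k^0)P_k^0$. By the Cauchy--Schwarz inequality, $\|U-I\|_s^2\le\sum_{k\ge K}\|P_k-P_k^0\|_s^2$. So $U$ is invertible for large $K$, and $U(\ker P^0_{<K})$ has codimension $2K-1$. This space consists of the sums of convergent series $\sum_{k\ge K}P_kP_k^0h$. It therefore lies in $\ker P_{<K}$, and it equals this kernel because the codimensions agree. Thus $f-P_{<K}f$ is the sum of such a series, and applying $P_k$ identifies the terms. The bound on $K$ depends on $s$, but the terms do not. So the expansion obtained for $s=0$ converges for every $s$.

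Finally, let $f=P_kf$ be real and non-zero, and put $f_0=P_k^0f$. Then $\|f-f_0\|_s=O(\|f\|_s/k)=O(\|f_0\|_s/k)$. After scaling, $f_0=\cos(kt+t_0)$ and $\|f-f_0\|_s=O(k^{s-1})$ for $s=0,1,2$. The inequality $\max|h|^2\le C\|h\|_0\|h\|_1$ shows that $f-f_0$ and $(f-f_0)'/k$ are uniformly $O(k^{-1/2})$. So $f$ has exactly $2k$ zeros, all simple. \proofend

Multiplicities of eigenvalues will always be algebraic.

\begin{theorem}\label{expansion}
Let $\gamma\subset S^{m-1}$ be an indicatrix. For every sufficiently large $K$, the space $\Cg$ contains $M$-invariant subspaces $F_K$ and $H_k$, $k\ge K$, with the following properties.
\begin{enumerate}
\item[\rm(1)] Every $\Gamma\in\Cg$ has a unique expansion $\Gamma=\Gamma_F+\sum_{k\ge K}\Gamma_k$ with $\Gamma_F\in F_K$ and $\Gamma_k\in H_k$. It converges absolutely in every $C^r$-norm.
\item[\rm(2)] The space $H_k$ is two-dimensional. Each of its non-zero elements is a hypocycloid with exactly $2k$ singular points, all simple cusps, and with the ratio
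$$
\lambda_k=\left(\frac{2\pi k}{L}\right)^{2m-2}\left(1+O(1/k)\right).
$$
The sequence $\lambda_k$ is strictly increasing.
\item[\rm(3)] The space $F_K$ has dimension $2K-1-m$, and it accounts for exactly those eigenvalues that lie in the disc $|\lambda|<((K-1/2)/\alpha)^{2n}$.
\item[\rm(4)] Every non-zero eigenvalue of $M$ on $\Cg$ has even multiplicity. If the multiplicity is $2$, then $M$ is scalar on the root subspace.
\end{enumerate}
\end{theorem}

\proof Apply Lemma \ref{perturb} to $T=\alpha^{2n}g^{-1}Mg$, and let $H_k$ be $g$ times the real range of $P_k$. For large $k$, the operator $M-1$ is invertible on $H_k$. Its image consists of closed curves, so $H_k\subset\Cg$. Consequently, $w$ maps $g$ times the real range of $P_{<K}$ onto $\R^m$. Let $F_K$ be the kernel of this map. We obtain (3), the number of cusps in (2), and (1) except for the absolute convergence.

By Lemma \ref{skew}, the complex root subspaces of $M$ on $\Cg$ with different eigenvalues are $\omega$-orthogonal. Their sum is dense. So an element of the kernel of $\omega$ on one root subspace lies in the kernel of $\omega$ on the whole space, and it is annihilated by $M$. Hence $\omega$ is non-degenerate on every root subspace with a non-zero eigenvalue, and this subspace has even dimension. Lemma \ref{skew} also gives $\omega(M\Gamma,\Gamma)=0$. In a symplectic plane, this means that every vector is an eigenvector, so $M$ is scalar. This proves (4).

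In particular, $M$ acts on $H_k$ as a real scalar $\lambda_k$. The position of the discs gives the rest of (2). Finally, $P_kf=\alpha^{-2n}\lambda_k^{-1}P_kTf$, the norms $\|P_k\|_s$ are bounded in $k$, and $\sum\lambda_k^{-1}<\infty$. So the convergence is absolute. \proofend

\subsection{Cusps of the iterated evolutes}\label{cuspsect}

We say that $\Gamma\in\Cg$ has {\it finite type} if its expansion is finite. Equivalently, the curves $M^j\Gamma$ span a finite-dimensional space.

\begin{theorem}\label{dichotomy}
If $\Gamma\in\Cg$ has finite type, then the number of cusps of $\E^j\Gamma$ is bounded in $j$. Otherwise it tends to infinity with $j$.
\end{theorem}

The reason is that a function with few sign changes is controlled by its first Fourier coefficients. Fix an integer $d\ge0$ and put $[f]=\max_{|r|\le d}|\oint fe^{irt}dt|$.

\begin{lemma}\label{fewsigns}
There is a constant $C=C(d)$ such that, if $S(f)\le2d$, then
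$$
\Big|\oint f\varphi\,dt\Big|\le C\,\|\varphi\|_{C^{2d}}\,[f]
$$
for every periodic function $\varphi$.
\end{lemma}

\proof We may assume that $S(f)=2d$. There are points $t_1,\dots,t_{2d}$ such that $fW\ge0$, where $W=\pm\prod\sin((t-t_j)/2)$ is a trigonometric polynomial of degree $d$.

Every periodic function $h$ can be written as $h(t_j)+(e^{it}-e^{it_j})h_1$, where $\|h_1\|_{C^{r-1}}\le C_r\|h\|_{C^r}$ and $C_r$ does not depend on $t_j$. Start with $h=e^{idt}\varphi$ and perform this division for $j=1,\dots,2d$ in turn. The result is $\varphi=\varphi_0+W\psi$. Here $\varphi_0$ is a trigonometric polynomial of degree at most $d$, and its coefficients and $\max|\psi|$ are $O(\|\varphi\|_{C^{2d}})$. It remains to note that $|\oint fW\psi\,dt|\le\max|\psi|\oint fW\,dt$ and that $\oint fW\,dt=O([f])$. \proofend

\paragraph{Proof of Theorem \ref{dichotomy}.} A curve has finite type if and only if its evolute does, so it suffices to consider the even-numbered evolutes. If $\Gamma$ has finite type, all the functions $M^j\rho$ satisfy one linear differential equation with a non-vanishing leading coefficient. The number of zeros of a non-zero solution of such an equation on $[0,2\pi]$ is uniformly bounded.

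Now put $f=\rho/g$ and suppose that $S(T^jf)\le2d$ for infinitely many $j$. Lemma \ref{perturb} applies to the transposed operator, whose Riesz projections are the transposes $P^*_{<K},P^*_k$. So we can choose $K$ so large that the functions $\varphi=e^{irt}-P^*_{<K}e^{irt}$, $|r|\le d$, satisfy $C\|\varphi\|_{C^{2d}}\le1/2$. With these test functions, Lemma \ref{fewsigns} gives $[h-P_{<K}h]\le[h]/2$ whenever $S(h)\le2d$. Hence $[h]\le2[P_{<K}h]$ for such $h$.

Let $k\ge K$, and let $\tau_k=\alpha^{2n}\lambda_k$. Apply Lemma \ref{fewsigns} to $h=T^jf$ and $\varphi=P_k^*\psi$, where $\psi$ is arbitrary. For infinitely many $j$,
$$
\tau_k^{\,j}\,\Big|\oint(P_kf)\,\psi\,dt\Big|\le 2C\,\|P_k^*\psi\|_{C^{2d}}\,[T^jP_{<K}f].
$$
The eigenvalues of $T$ on the range of $P_{<K}$ are smaller than $\tau_k$ in modulus, so the right hand side is $o(\tau_k^{\,j})$. Thus $P_kf=0$ for all $k\ge K$. \proofend

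\section{Curves in dimension three}\label{three}

From now on, $m=3$, $a=a_1$ and $b=a_2$. The lengths of $\gamma$ and $\bar\gamma$ are $\ell=\oint a\,dt$ and $\bar\ell=\oint b\,dt$, and $L=\oint\sqrt{ab}\,dt$. Let $\partial_a=a^{-1}\partial$ and $\partial_b=b^{-1}\partial$ be the derivatives with respect to the two arc lengths. Formula (\ref{recursion}) becomes $\bar\rho=(1+\partial_b^2)\rho$, as in \cite{FT}, and
$$
M=(1+\partial_a^2)(1+\partial_b^2).
$$

\subsection{Splitting the eigenvalue equation}\label{split}

For a complex number $\eta\ne0$, consider the system
\begin{equation}\label{spin}
u'=-\tfrac12(a\eta+b\eta^{-1})\,v,\qquad v'=\tfrac12(a\eta^{-1}+b\eta)\,u.
\end{equation}
Its monodromy has determinant 1. The substitutions $(u,v)\mapsto(u,-v)$ and $(u,v)\mapsto(v,-u)$ replace $\eta$ by $-\eta$ and by $\eta^{-1}$. So the trace of the monodromy is an entire function $\Delta(z)$ of
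$$
z=\tfrac12(\eta^2+\eta^{-2}).
$$
It is real for $z\ge1$, hence on the whole real axis.

\begin{proposition}\label{tensor}
A complex number $\lambda=1-z^2$, different from $0$ and $1$, is an eigenvalue of $M$ on $\Cg$ if and only if $\Delta(z)=\Delta(-z)$.
\end{proposition}

\proof The equation $M\rho=\lambda\rho$ is equivalent to the system
\begin{equation}\label{four}
\rho'=b\sigma,\qquad\sigma'=b(\bar\rho-\rho),\qquad\bar\rho'=a\bar\sigma,\qquad\bar\sigma'=a(\lambda\rho-\bar\rho).
\end{equation}
Let $(u,v)$ solve (\ref{spin}), and let $(\tilde u,\tilde v)$ solve the same system with $b$ replaced by $-b$. Then $(\tilde u,-i\tilde v)$ solves (\ref{spin}) with $i\eta$ in place of $\eta$, so the monodromy of the second system has trace $\Delta(-z)$. For $X_\pm=u\tilde v\pm v\tilde u$, we have
\begin{align*}
(u\tilde u)'&=\tfrac12(b\eta^{-1}X_--a\eta X_+),&X_+'&=a(\eta^{-1}u\tilde u-\eta v\tilde v),\\
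(v\tilde v)'&=\tfrac12(b\eta X_-+a\eta^{-1}X_+),&X_-'&=-b(\eta u\tilde u+\eta^{-1}v\tilde v).
\end{align*}
Put $\chi=(\eta^2-\eta^{-2})/2$, so that $\lambda=-\chi^2$ and $z=\chi+\eta^{-2}=\eta^2-\chi$. The four formulas above show that
$$
\rho=\eta^{-1}u\tilde u+\eta v\tilde v,\quad \sigma=zX_-,\quad \bar\rho=\chi(\eta^{-1}v\tilde v-\eta u\tilde u),\quad \bar\sigma=\chi zX_+
$$
satisfy (\ref{four}). Since $\chi z\ne0$, this linear change of the variables $u\tilde u,u\tilde v,v\tilde u,v\tilde v$ is invertible.

Hence the monodromy of (\ref{four}) is conjugate to the tensor product of two unimodular matrices with traces $\Delta(z)$ and $\Delta(-z)$. Such a product has the eigenvalue 1 exactly when the traces are equal. A periodic solution gives a closed curve, because $w\circ M=w$ and $\lambda\ne1$. \proofend

\begin{lemma}\label{values}
One has $\Delta(\pm1)=2\cos\frac{\ell\pm\bar\ell}2$. Furthermore, $|\Delta|\le2$ on $[-1,1]$, $|\Delta(0)|=2$, and $\Delta'(0)=0$.
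\end{lemma}

\proof For $\eta=1$, the two systems in the previous proof describe rotations with angular velocities $(a\pm b)/2$. This gives $\Delta(\pm1)$.

The segment $[-1,1]$ corresponds to $|\eta|=1$. In this case the matrix of (\ref{spin}) is $(aI_1+bI_2)/2$, where $I_1,I_2\in\mathfrak{su}(2)$ are constant, $I_1^2=I_2^2=-1$, and $I_1I_2+I_2I_1=-2z$. The monodromy lies in $SU(2)$, so $|\Delta|\le2$.

If $z=0$, the covering $SU(2)\to SO(3)$ takes $I_1/2$ and $I_2/2$ to the unit infinitesimal rotations about two perpendicular axes. It thus takes (\ref{spin}) to the Frenet system (\ref{frenet}). The Frenet frame is periodic, so the monodromy of (\ref{spin}) is $\pm I$. Hence $|\Delta(0)|=2$, and 0 is a local extremum of $\Delta$. \proofend

For real $\eta\ge1$, let $\theta(\eta)$ be the rotation number of (\ref{spin}), that is, the mean angle through which a real solution turns in one period. We use two standard facts: $\theta$ is continuous, and $\Delta=2\cos\theta$ whenever $\theta\notin\pi\Z$. Note that $\theta(1)=(\ell+\bar\ell)/2$.

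\begin{lemma}\label{asympt}
As $|\eta|\to\infty$,
$$
\Delta=2\cos(L\eta/2)+O\big(|\eta|^{-1}e^{L|\Im\eta|/2}\big),
$$
and $\theta(\eta)=L\eta/2+O(1/\eta)$ for positive $\eta$. In particular, $\Delta$ has order $1/2$, and $\Delta(z)\to+\infty$ as $z\to-\infty$.
\end{lemma}

\proof Recall that $ab=\alpha^2$. In the variables $(b/a)^{1/4}u$ and $(a/b)^{1/4}v$, the matrix of (\ref{spin}) is $\frac12\alpha\eta J+D+O(1/\eta)$. Here $J$ is the rotation through $\pi/2$, and $D(t)$ is real, diagonal and traceless. Write the unknown vector as $(I+JD/(\alpha\eta))\psi$. Since $[J,JD]=-2D$, we get $\psi'=(\frac12\alpha\eta J+O(1/\eta))\psi$.

Both substitutions are periodic, so they preserve the trace. For large real $\eta$, they are homotopic to the identity, so they preserve the rotation number. The formula for $\theta$ follows at once, and the one for $\Delta$ follows from variation of constants and Gronwall's inequality. \proofend

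\subsection{Location of the spectrum}\label{location}

Put $p=\lfloor(\ell+\bar\ell)/2\pi\rfloor+1$, so that $\theta(1)<\pi p$.

\begin{lemma}\label{roots}
For every $c\in[-2,2]$, the equation $\Delta(z)=c$ has at most $p$ complex roots, counted with multiplicities, outside the ray $[1,\infty)$.
\end{lemma}

\proof By Hurwitz's theorem, we may assume that $|c|<2$. Let $j$ be a large integer. On the circle $|\eta|=2\pi j/L$, one has $|2\cos(L\eta/2)-c|\ge\varepsilon e^{L|\Im\eta|/2}$ with $\varepsilon>0$ independent of $j$. By Lemma \ref{asympt}, the winding number of $\Delta-c$ along this circle equals that of $2\cos(L\eta/2)-c$, which is $2j$. As $\eta$ runs over the circle, $z$ runs twice over an ellipse. So there are exactly $j$ roots inside this ellipse.

As $\eta$ increases from 1 to $2\pi j/L$, the rotation number goes from a value less than $\pi p$ to $\pi j+o(1)$. It assumes each of the $j-p$ values in $(\pi p,\pi j)$ for which $2\cos\theta=c$. Hence at least $j-p$ of the $j$ roots lie on the ray. Now let $j\to\infty$. \proofend

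\begin{theorem}\label{exceptions}
For every indicatrix $\gamma\subset S^2$, the operator $M$ on $\Cg$ has at most
$$
2\left\lfloor\frac{\ell+\bar\ell}{2\pi}\right\rfloor-2
$$
eigenvalues, counted with multiplicities, outside the ray $(1,\infty)$. The bound is attained for every positive value of the integer part. If $\ell+\bar\ell<4\pi$, every eigenvalue has multiplicity exactly $2$.
\end{theorem}

\proof By Lemmas \ref{values}--\ref{roots} and Hadamard's factorization theorem,
\begin{equation}\label{product}
\Delta(z)-\Delta(0)=R(z)\prod_j\Big(1-\frac z{z_j}\Big),\qquad z_j\ge1,
\end{equation}
where $R$ is a real polynomial of degree $q\le p$, divisible by $z^2$. At the point $z=iy$, $y\ge0$, the argument of the infinite product is $-\Theta(y)$, where
$$
\Theta(y)=\sum_j\arctan(y/z_j).
$$

Let $z$ move along a quarter of a circle from $-y$ to $iy$, with $y$ large. On this arc we may take $\eta=\sqrt{2z}+o(1)$ with $\Im\eta>0$. By Lemma \ref{asympt}, the left hand side of (\ref{product}) is $e^{-iL\eta/2}(1+o(1))$, and its argument changes by $-L\sqrt y/2+o(1)$. The argument of the right hand side changes by $-q\pi/2-\Theta(y)+o(1)$. Therefore
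\begin{equation}\label{Theta}
\Theta(y)=L\sqrt y/2-q\pi/2+o(1).
\end{equation}

Factor $R$ into real linear and quadratic factors. We see that $R(iy)$ is a real multiple of $e^{i\beta(y)}$, where $\beta$ is continuous, $\beta(0)\ge\pi$, and $\beta\le q\pi/2$. Indeed, each factor $z$ contributes $\pi/2$, and a pair of imaginary roots contributes nothing. The contribution of any other factor vanishes at $y=0$ and is at most $\pi/2$ times its degree. Whenever $y>0$ and $\Theta(y)-\beta(y)\in\pi\Z$, the number $\Delta(iy)$ is real, so that $\Delta(iy)=\Delta(-iy)$. Then $1+y^2$ is an eigenvalue by Proposition \ref{tensor}.

Let $K$ be large, and define $Y>0$ by $1+Y^2=((K-1/2)/\alpha)^4$. Then $L\sqrt Y/2=\pi(K-1/2)+o(1)$. The function $\Theta-\beta$ is negative at 0, and by (\ref{Theta}) it is at least $\pi(K-p-1/2)+o(1)$ at $Y$. So on $(0,Y)$ it takes the values $0,\pi,\dots,(K-p-1)\pi$. This gives $K-p$ distinct eigenvalues in $(1,1+Y^2)$.

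By Theorem \ref{expansion}, each of them has multiplicity at least 2, while the total multiplicity in the disc $|\lambda|<1+Y^2$ is $2K-4$. At most $2p-4$ is left, which is the claimed bound. If $\ell+\bar\ell<4\pi$, then $p=q=2$ and nothing is left, so all multiplicities equal 2.

For sharpness, take a circle of Euclidean radius $r$, traversed $N$ times. Then $a=Nr$ and $b=N\sqrt{1-r^2}$. For $k\ne0,N$, the harmonics of order $k$ give closed curves with the eigenvalue
\begin{equation}\label{circle}
\Big(1-\frac{k^2}{a^2}\Big)\Big(1-\frac{k^2}{b^2}\Big)=1+\frac{k^2(k^2-N^2)}{a^2b^2}.
\end{equation}
Thus $2N-2$ eigenvalues are less than 1. If $r$ is close to 1, then $\lfloor a+b\rfloor=N$. \proofend

\subsection{Convex indicatrices}\label{convsect}

An indicatrix $\gamma\subset S^2$ is called {\it convex} if it is a simple closed curve. We recall the classical properties of such curves. Each of $\gamma$ and $\bar\gamma$ bounds a strictly convex domain in an open hemisphere, both lengths $\ell,\bar\ell$ are less than $2\pi$, and $e_1(t)\cdot e_3(t')>0$ for distinct points $t,t'$ of the circle. For the rest of the paper, $\gamma$ is convex.

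In the proof of Theorem \ref{exceptions} we now have $p=q=2$ and $\beta=\pi$. So the eigenvalues of $M$ on $\Cg$ are exactly the numbers
\begin{equation}\label{lambdak}
\lambda_k=1+y_k^2,\qquad\mbox{where}\quad\Theta(y_k)=\pi(k-1),\quad k=2,3,\dots
\end{equation}
By Theorem \ref{expansion}(4), their root subspaces are two-dimensional eigenspaces $H_k$. For large $k$, this numbering agrees with the previous one, by Theorem \ref{expansion}(3).

\begin{theorem}\label{convex}
Let $\gamma$ be convex.
\begin{enumerate}
\item[\rm(1)] The closed curves homothetic to their second evolutes are the non-zero elements of the planes $H_2,H_3,\dots$ Every $\Gamma\in\Cg$ has a unique expansion $\Gamma=\sum_{k\ge2}\Gamma_k$ with $\Gamma_k\in H_k$.
\item[\rm(2)] For every $k\ge2$, a non-zero element of $H_k$ has exactly $2k$ singular points, all simple cusps.
\item[\rm(3)] Let $k_-$ and $k_+\le\infty$ be the infimum and the supremum of those $k$ for which $\Gamma_k\ne0$. If $\Gamma\ne0$, its number of cusps lies between $2k_-$ and $2k_+$.
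\end{enumerate}
\end{theorem}

Part (1) is already proved. For the other parts we show that the operator $G=M-1$ does not decrease the number of cusps. The first lemma compares the cusps with the osculating planes that pass through a given point.

\begin{lemma}\label{planes}
For a closed non-constant curve $\Gamma$ with indicatrix $\gamma$, in any position, one has $S(\rho)\ge4$ and $S(\rho)\ge S(\Gamma\cdot e_3)$.
\end{lemma}

\proof If $S(\rho)\le2$, then by convexity $\rho\,(x\cdot\gamma)\ge0$ for some $x\ne0$. This contradicts the equality $\oint\rho a\gamma\,dt=0$.

Suppose that $h=\Gamma\cdot e_3$ has alternating signs on $N\ge4$ cyclically ordered components $I_1,\dots,I_N$ of the set $\{h\ne0\}$. The map $e_3$ takes their endpoints to the vertices of a convex spherical polygon inscribed in $\bar\gamma$. Let $x$ be an interior point of this polygon. It is a positive combination of the vertices, so $x\cdot e_1>0$ everywhere.

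Fix $j$, and suppose that $h>0$ on $I_j$. A side of the polygon separates $x$ from the arc $e_3(I_j)$. Perturbing the normal vector of this side, we find a vector $y$ such that $x\cdot y<0$ and $y\cdot e_3>0$ on the closure of $I_j$. The ratio $h/(y\cdot e_3)$ attains its maximum $c>0$ at some $t_j\in I_j$.

Put $X=\Gamma-cy$. The function $X\cdot e_3$ has a local maximum at $t_j$, with value 0. Its derivative is $-b\,X\cdot e_2$, so $X(t_j)$ is a multiple of $e_1(t_j)$. The second derivative at $t_j$ is $ab\,X\cdot e_1$, so the multiple is non-positive. Hence
$$
x\cdot\Gamma(t_j)=c\,x\cdot y+x\cdot X(t_j)<0.
$$
If $h<0$ on $I_j$, the same argument for $-\Gamma$ gives a point of $I_j$ where $x\cdot\Gamma>0$. Thus $x\cdot\Gamma$ has at least $N$ sign changes, and so does its derivative $\rho\,a\,(x\cdot e_1)$. \proofend

\begin{lemma}\label{rolle}
For every non-zero $\rho\in\Cg$, one has $S(G\rho)\ge S(\rho)$. The inequality is strict if $\rho$ has finite type and has a multiple zero.
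\end{lemma}

\proof The closed curve $\E^2\Gamma-\Gamma$ has radius of curvature $G\rho$, which is not identically zero by (\ref{lambdak}). By (\ref{evolute}) and (\ref{recursion}),
$$
(\E^2\Gamma-\Gamma)\cdot e_3=(\E\Gamma-\Gamma)\cdot e_3=\rho'/b.
$$
Applying Lemma \ref{planes} to the translates of this curve, we obtain
\begin{equation}\label{transl}
S(G\rho)\ge S(\rho'+b\,y\cdot e_3)\qquad\mbox{for all }y\in\R^3.
\end{equation}
For $y=0$, Rolle's theorem gives $S(G\rho)\ge S(\rho')\ge S(\rho)$.

If $\rho$ has finite type, it solves a linear differential equation, so it has finitely many zeros, each of finite order. The derivative changes sign between consecutive zeros. If some zero has even order, it follows that $S(\rho')>S(\rho)$. If a zero $t_0$ has odd order greater than 1, then $\rho'$ vanishes at $t_0$ without changing sign. Taking $y=\pm\varepsilon e_3(t_0)$ in (\ref{transl}), with a suitable sign and small $\varepsilon$, we gain two sign changes. \proofend

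\paragraph{Proof of Theorem \ref{convex}.} On $H_k$, the operator $G$ is a positive scalar. By Lemma \ref{rolle}, the non-zero elements of $H_k$ have only simple zeros. Since $H_k\setminus\{0\}$ is connected, they all have the same number $N_k$ of zeros.

Let $\rho=\sum\rho_k\ne0$. As $j\to\infty$, the functions $(\lambda_{k_-}-1)^jG^{-j}\rho$ converge in $C^1$ to $\rho_{k_-}$. If $k_+<\infty$, the functions $(\lambda_{k_+}-1)^{-j}G^j\rho$ converge to $\rho_{k_+}$. So Lemma \ref{rolle} gives
\begin{equation}\label{sturm}
N_{k_-}\le S(\rho)\le N_{k_+},
\end{equation}
where $N_\infty=\infty$.

The four-dimensional space $H_k\oplus H_{k+1}$ contains a function $\rho\ne0$ with a multiple zero, and both components of this function are non-zero. By (\ref{sturm}) and Lemma \ref{rolle},
$$
N_k\le S(\rho)<S(G\rho)\le N_{k+1}.
$$
The numbers $N_k$ are even, so the sequence $N_k-2k$ is non-decreasing. It is non-negative for $k=2$ by Lemma \ref{planes}, and it vanishes for large $k$ by Theorem \ref{expansion}. Hence $N_k=2k$ for all $k$. Together with (\ref{sturm}), this proves (2) and (3). \proofend

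\subsection{The ratio of homothety}\label{ratiosect}

Put $\delta=(\ell-\bar\ell)/2\pi$, so that $|\delta|<1$.

\begin{theorem}\label{ratio}
For every convex indicatrix and every $k\ge2$,
$$
\lambda_k\ge1+\frac{4k^2(k^2-1)}{(1-\delta^2)^2}.
$$
Equality holds for some $k$ if and only if $\gamma$ is a circle, and then it holds for all $k$. In particular, $\lambda_k\ge(2k^2-1)^2$, with equality exactly for the circle of spherical radius $\pi/4$.
\end{theorem}

\begin{lemma}\label{hill}
One has $\Delta(0)=-2$. For every $c\in[-2,2]$, all roots of $\Delta(z)=c$ are real. There is a point $z_*\le-1$ such that $\Delta\ge2$ on $(-\infty,z_*]$ and $\Delta$ decreases from $2$ to $-2$ on $[z_*,0]$.
\end{lemma}

\proof In (\ref{product}), $R$ is a multiple of $z^2$. Since $\Delta\to+\infty$ as $z\to-\infty$, we have $\Delta>\Delta(0)$ on the negative axis. By Lemma \ref{values}, $\Delta(0)=-2$.

For $|c|<2$, the number of negative roots of $\Delta=c$ is therefore odd. By Lemma \ref{roots}, there is exactly one, and there is no room for a pair of non-real roots. The case $c=\pm2$ follows from Hurwitz's theorem. Since every value in $(-2,2)$ is taken exactly once on the negative axis, the largest negative root $z_*$ of $\Delta=2$ has the stated properties. Finally, $z_*\le-1$ because $\Delta\le2$ on $[-1,0]$ and $\Delta$ is not constant. \proofend

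\paragraph{Proof of Theorem \ref{ratio}.} In the upper half-plane, $\Delta$ omits the segment $[-2,2]$. So there we can write
$$
\Delta=\mu+\mu^{-1}=2\cos\pi\Phi,\qquad\mu=e^{i\pi\Phi},
$$
with holomorphic functions satisfying $|\mu|<1$ and $\Im\Phi>0$. Both extend continuously to the real axis. We choose the branch of $\Phi$ that is purely imaginary on $(-\infty,z_*]$; then $\Phi(z_*)=0$.

On $[z_*,1]$ we have $|\Delta|\le2$, so $\Phi$ is real there. It is strictly increasing there, since it maps the upper half-plane to itself. By Lemmas \ref{hill} and \ref{values},
$$
\Phi(0)=1,\qquad\Phi(-1)=|\delta|.
$$

We claim that $\Re\Phi(iy_k)=k$. Consider the identity $\Delta+2=e^{-i\pi\Phi}(1+\mu)^2$, and take the continuous argument that vanishes on $(-\infty,z_*)$. By (\ref{product}), at the point $iy$ we obtain
$$
-\pi-\Theta(y)=-\pi\Re\Phi(iy)+2\arg(1+\mu(iy)),
$$
where the last argument is the principal one. For $y=y_k$, the value of $\Delta$ is real. So $\mu$ is real and the last term vanishes. The claim follows from (\ref{lambdak}).

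The function $\arg\Phi\in(0,\pi)$ is bounded and harmonic, so it is the Poisson integral of its boundary values. Almost everywhere, these values are $\pi/2$ on $(-\infty,z_*)$, zero on $(z_*,1)$, and $\pi\xi(x)$ on $(1,\infty)$, for some function $0\le\xi\le1$. Put $\nu=-1/z_*$. Since $\Phi(0)=1$, we conclude that
\begin{equation}\label{exprep}
\Phi(z)=\sqrt{1+\nu z}\ \exp\int_1^\infty\Big(\frac1{x-z}-\frac1x\Big)\xi(x)\,dx.
\end{equation}

At $z=-1$, the integral is non-positive. Hence $\delta^2\le1-\nu$.

At $z=iy$, the integral has a non-positive real part and a non-negative imaginary part. So the modulus of $\Phi(iy)$ is at most that of $\sqrt{1+i\nu y}$, and its argument lies between that of $\sqrt{1+i\nu y}$ and $\pi$. Therefore
$$
k=\Re\Phi(iy_k)\le\Re\sqrt{1+i\nu y_k}=\Big(\frac{1+\sqrt{1+\nu^2y_k^2}}2\Big)^{1/2},
$$
and the inequality is strict unless $\xi=0$ almost everywhere. Thus
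$$
\lambda_k-1=y_k^2\ge\frac{4k^2(k^2-1)}{\nu^2}\ge\frac{4k^2(k^2-1)}{(1-\delta^2)^2}.
$$

Suppose that equality holds. Then $\xi=0$ and $\nu=1-\delta^2$, so $\Delta=2\cos(\pi\sqrt{1+\nu z})$. Comparing the growth as $z\to-\infty$ with Lemma \ref{asympt}, we get $L^2=2\pi^2\nu$. By Lemma \ref{values}, the numbers $(\ell+\bar\ell)/2\in(0,2\pi)$ and $\pi\sqrt{1+\nu}\in(\pi,2\pi)$ have the same cosine. So the first does not exceed the second, and
$$
4\ell\bar\ell=(\ell+\bar\ell)^2-(\ell-\bar\ell)^2\le4\pi^2(1+\nu-\delta^2)=8\pi^2\nu=4L^2.
$$
But $L^2\le\ell\bar\ell$ by the Cauchy--Schwarz inequality, with equality only if $b/a$ is constant. As $b/a$ is the geodesic curvature of $\gamma$, this curve is a circle.

Conversely, a circle has constant $a$ and $b$ with $a^2+b^2=1$. Then $1-\delta^2=2ab$, and (\ref{circle}) with $N=1$ gives equality for all $k$. \proofend

\subsection{Iterating involutes}\label{invsect}

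Since $\ell,\bar\ell<2\pi$, the operators $1+\partial_a^2$ and $1+\partial_b^2$ are invertible on periodic functions. The evolute map commutes with translations. So every curve $\Gamma$ with indicatrix $\gamma$ is the evolute of exactly one curve with indicatrix $\bar\gamma$. This is its {\it involute} $\E^{-1}\Gamma$, and the construction can be iterated. Convergence and estimates below hold in every $C^r$-norm.

\begin{theorem}\label{bernoulli}
Let $\gamma$ be convex.
\begin{enumerate}
\item[\rm(1)] For every vector $w\ne0$ there is exactly one curve $C_w\in\Fg$, the {\rm spatial cycloid}, that has period vector $w$ and is a translate of its second evolute. For every $\Gamma\in\Fg$ with period vector $w$, one has, up to translations,
$$
\E^{-2j}\Gamma=C_w+O(49^{-j}).
$$
\item[\rm(2)] The iterated involutes of a closed non-constant curve $\Gamma$ converge to a point $x_\Gamma$. The curves $\lambda_{k_-}^j(\E^{-2j}\Gamma-x_\Gamma)$ converge to a hypocycloid with $2k_-$ cusps. Outside a subspace of codimension two in $\Cg$, the limit has four cusps.
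\item[\rm(3)] If, in addition, $\Gamma$ has finite type, then the curves $\lambda_{k_+}^{-j}(\E^{2j}\Gamma-x_\Gamma)$ converge to a hypocycloid with $2k_+$ cusps.
\end{enumerate}
\end{theorem}

\proof The operator $G=M-1$ maps $\Fg$ to $\Cg$, and it is bijective on $\Cg$ by Theorem \ref{convex}(1). Hence $\Fg=\ker G\oplus\Cg$, and the period vector identifies $\ker G$ with $\R^3$. This defines $C_w$. If $\Gamma=C_w+\sum\Gamma_k$, then $M^{-j}\Gamma=C_w+\sum\lambda_k^{-j}\Gamma_k$. The series $\sum\Gamma_k$ converges absolutely, and $\lambda_k\ge49$ by Theorem \ref{ratio}. This proves (1).

Let $\Gamma$ be closed. Since $\lambda_k\ne1$, each $\Gamma_k$ can be placed so that $\E^2\Gamma_k=\lambda_k\Gamma_k$ holds exactly, and not only up to a translation. Then $\Gamma_k=(\E^2\Gamma_k-\Gamma_k)/(\lambda_k-1)$. By (\ref{recursion}), the numerator is the result of applying a fixed differential operator to $\rho_k$. So $\sum\Gamma_k$ converges absolutely as a series of maps to $\R^3$, and its sum differs from $\Gamma$ by a constant $x_\Gamma$. Thus
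$$
\E^{-2j}\Gamma=x_\Gamma+\sum_k\lambda_k^{-j}\Gamma_k .
$$
The odd-numbered involutes are the evolutes of these curves, so they converge to $x_\Gamma$ too. The sequence $\lambda_k$ is strictly increasing, and (2) follows from Theorem \ref{convex}(2). If the sum is finite, the same formula holds for negative $j$, which gives (3). \proofend

\begin{remark}
{\rm The number 49 cannot be increased: it equals $\lambda_2$ for the circle of spherical radius $\pi/4$. Since $M$ preserves constants, the curves of constant curvature are spatial cycloids. They form a line in the three-dimensional space $\ker G$.}
\end{remark}

We finish by allowing rotations and changes of parameter. Call two curves {\it similar} if a similarity of $\R^3$, combined with a reparameterization, takes one curve with its tangent lines to the other.

\begin{corollary}\label{similar}
A closed non-constant curve with a convex indicatrix is similar to one of its iterated evolutes if and only if it is a hypocycloid.
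\end{corollary}

\proof A hypocycloid is similar to its second evolute. Conversely, let $\Gamma$ be similar to $\E^N\Gamma$, where $N\ge1$. Evolutes and involutes commute with similarities and reparameterizations. So all the curves $\E^{2Nj}\Gamma$, $j\in\Z$, are similar, and they have the same number of cusps. Letting $j\to-\infty$, we see from Theorem \ref{bernoulli}(2) that this number is $2k_-$. By Theorem \ref{dichotomy}, $\Gamma$ has finite type. Letting $j\to+\infty$, we see that the number is $2k_+$. Hence $k_-=k_+$. \proofend

\begin{thebibliography}{9}

\bibitem{AFITT} M. Arnold, D. Fuchs, I. Izmestiev, S. Tabachnikov, E. Tsukerman. {\it Iterating evolutes and involutes.} Discrete Comput. Geom. {\bf 58} (2017), 80--143.

\bibitem{CTB} M. Craizer, R. Teixeira, V. Balestro. {\it Closed cycloids in a normed plane.} arXiv:1608.01651.

\bibitem{Eu} L. Euler. {\it Demonstratio theorematis Bernoulliani quod ex evolutione curvae cuiuscunque rectangulae in infinitum continuata tandem cycloides nascantur.} Novi Comment. Acad. Sci. Petropol. {\bf 10} (1766).

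\bibitem{FIRST} D. Fuchs, I. Izmestiev, M. Raffaelli, G. Szewieczek, S. Tabachnikov. {\it Differential geometry of space curves: forgotten chapters.} arXiv:2212.09716.

\bibitem{FT} D. Fuchs, S. Tabachnikov. {\it Iterating evolutes of spacial polygons and of spacial curves.} Mosc. Math. J. {\bf 17} (2017), 667--689.

\bibitem{Ka} T. Kato. {\it Perturbation theory for linear operators.} Springer, 1966.

\bibitem{MO} V. Marchenko, I. Ostrovskii. {\it A characterization of the spectrum of Hill's operator.} Math. USSR-Sb. {\bf 26} (1975), 493--554.

\bibitem{PW} G. P\'olya, N. Wiener. {\it On the oscillation of the derivatives of a periodic function.} Trans. Amer. Math. Soc. {\bf 52} (1942), 249--256.

\bibitem{PS} C. Prather, J. Shaw. {\it On the oscillation of differential transforms of eigenfunction expansions.} Trans. Amer. Math. Soc. {\bf 280} (1983), 187--206.

\end{thebibliography}

\end{document}
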